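\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Bend-Minimum Orthogonal Drawings of Triconnected\\ Planar Graphs in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We construct, in near-linear expected time, a planar orthogonal drawing of a triconnected planar graph of maximum degree four that has the fewest bends over all plane embeddings. More generally, for any planar graph of maximum degree four with a prescribed combinatorial embedding, one minimum-cost flow and linear additional time give the minimum number of bends for every choice of the outer face. The main tool is a deterministic $O(k^3n)$-time algorithm that finds, in a planar network, the minimum cost of sending $k$ units from a source to each other node.
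\end{abstract}

\section{Introduction}

A planar orthogonal drawing represents each edge by a chain of horizontal and vertical segments, and its quality is usually measured by the number of bends. If the plane embedding is prescribed, minimizing this number is a minimum-cost flow problem in a planar network, as Tamassia~\cite{t87} discovered. His $O(n^2\log n)$ bound was lowered in~\cite{gt97} and then to $O(n^{3/2})$ in~\cite{ck12}. The planar flow algorithm of Dong et al.~\cite{dong22} now gives $\Ot(n)$ expected time, where $\Ot$ hides polylogarithmic factors.

If the embedding is free, the problem is NP-hard, even for \emph{rectilinear} drawings, that is, drawings with no bends~\cite{gt01}. Research has therefore concentrated on special classes. Di Battista et al.~\cite{dlv98} gave polynomial algorithms for graphs of maximum degree $3$ and for series-parallel graphs, and Didimo et al.~\cite{dlop20} reached linear time for the former class. Vertices of degree $4$ have proved much harder to handle. Frati~\cite{f22} tests outerplanar graphs for rectilinear drawings in linear time. For series-parallel graphs the same test takes $O(n^2)$ time~\cite{dklo-p2t}, and linear time under additional restrictions~\cite{dklo-p2t,o26}.

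Triconnected graphs form a third basic class. Here the only freedom is the choice of the outer face, but trying the faces one by one takes quadratic time, no matter how quickly each is handled. For triconnected \emph{cubic} graphs this is avoided by the Bend-Counter of~\cite{dlop20}, a central component of the linear-time algorithm for degree $3$. That data structure rests on a characterization specific to degree $3$, and we know of no subquadratic algorithm for degree $4$. The same obstacle arises whenever a \emph{combinatorial embedding}, that is, the cyclic order of the edges at each vertex, is prescribed and the outer face is not. The conclusions of~\cite{f22} leave this setting open even for rectilinear drawings of outerplanar graphs.

In this paper we prove that choosing the outer face costs only linear time. Let $G$ be an $n$-vertex planar graph of maximum degree $4$ with a combinatorial embedding. From an optimal flow and its dual potentials for one outer face, we compute the minimum number of bends for \emph{all} outer faces in deterministic $O(n)$ time (Theorem~\ref{th:allfaces}). This has the following consequences; see also Table~\ref{ta:results}.

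\begin{itemize}
\item A bend-minimum drawing that respects a combinatorial embedding can be found in $\Ot(n)$ expected time, or deterministically in $n^{1+o(1)}$ time (Theorem~\ref{th:rotation}).
\item The same bounds hold in the variable embedding setting for triconnected graphs, their subdivisions, and all graphs whose non-trivial blocks are triconnected (Theorems~\ref{th:tric} and~\ref{th:blocks}).
\item The existence of a rectilinear drawing that respects a combinatorial embedding can be tested deterministically in $O(n\log^3 n)$ time, and in $O(n)$ time for graphs of bounded treewidth (Theorem~\ref{th:few}). The latter bound settles the case left open in~\cite{f22}.
\end{itemize}

\begin{table}[tb]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
Graphs & Bends & Plane embedding & Combinatorial embedding & Variable embedding\\
\hline
Planar & fewest & $\Ot(n)$~\cite{dong22} & $\Ot(n)$, this paper & NP-hard~\cite{gt01}\\
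Triconnected & fewest & $\Ot(n)$~\cite{dong22} & $\Ot(n)$, this paper & $\Ot(n)$, this paper\\
Planar & none & $O(n\log^2 n/\log\log n)$~\cite{mn95,mw10} & $O(n\log^3 n)$, this paper & NP-hard~\cite{gt01}\\
Series-parallel & none & $O(n)$~\cite{dklo-sp} & $O(n)$, this paper & $O(n^2)$~\cite{dklo-p2t}\\
Outerplanar & none & $O(n)$~\cite{f22} & $O(n)$, this paper & $O(n)$~\cite{f22}\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Running times for graphs of maximum degree $4$. The $\Ot(n)$ bounds hold in expectation.}
\label{ta:results}
\end{table}

The approach is as follows. In Tamassia's network, a change of the outer face moves eight units of demand from the old face to the new one. We thus need the minimum cost of a flow of value $k=8$ from one source to every possible sink. For $k=1$ this is the single-source shortest path problem. Suurballe and Tarjan~\cite{st84} solved the case $k=2$ in near-linear time and asked about larger $k$. Bil\`o et al.~\cite{bilo22} compute $k$ arc-disjoint paths of minimum total cost to all the vertices of a digraph in $O(kn^2(k+\log n))$ time. For planar networks without costs, \L\k{a}cki et al.~\cite{lnsw12} find all the maximum flow values in $O(n\log^3 n)$ time. We compute all the minimum costs in a planar network in $O(k^3n)$ time, and in $O(k^2n)$ time for unit capacities (Theorem~\ref{th:flow}).

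Our algorithm never constructs a flow. It first rephrases the problem in terms of matchings in a plane bipartite graph. After one shortest path computation, it replaces that graph by a different one, whose vertices are faces and degree-$3$ vertices of the old graph. This single replacement turns \emph{every} query about $k$ units into a query about $k-1$ units, so $k$ rounds answer all the queries. The unweighted form of the replacement is known in algebraic combinatorics; we discuss this at the end of Section~\ref{se:matchings}.

Section~\ref{se:prelim} collects definitions and known results. Section~\ref{se:matchings} solves the matching problem, and Section~\ref{se:flows} derives the flow algorithm. Sections~\ref{se:rotation} and~\ref{se:variable} treat drawings with a prescribed combinatorial embedding and with a variable embedding. Section~\ref{se:conclusions} lists open problems.

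\section{Preliminaries}\label{se:prelim}

A \emph{planar $4$-graph} is a simple connected planar graph with at least two vertices and maximum degree at most $4$. Auxiliary graphs may have parallel edges. A block is \emph{non-trivial} if it is not a single edge. A combinatorial embedding determines the faces of a graph, and a \emph{plane embedding} additionally specifies the outer face. The edges at a vertex $v$ divide its neighborhood into $\deg(v)$ \emph{corners}. Each corner lies in a face, and $\deg(f)$ is the number of corners in the face $f$.

\subsection{Flows}

A \emph{network} is a directed multigraph in which each arc $a$ has a cost $c(a)$ and an integral or infinite capacity. A \emph{flow} $x$ assigns to each arc a non-negative integer not exceeding its capacity. It \emph{meets} a demand vector $\delta$ if the net inflow $\operatorname{in}_x(v)$ equals $\delta(v)$ at every node $v$. In the \emph{residual network} of $x$, each arc $a$ keeps its unused capacity and has a reverse arc of capacity $x(a)$ and cost $-c(a)$; arcs of capacity zero are omitted. For a function $\pi$ on the nodes, the \emph{reduced cost} of an arc $a$ from $u$ to $v$ is $c(a)+\pi(u)-\pi(v)$. We call $\pi$ a \emph{certificate} for $x$ if all residual arcs have non-negative reduced cost. A flow has a certificate if and only if it has minimum cost among the flows with the same net inflows~\cite{amo93}.

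We use the following results for planar graphs and networks of size $O(n)$.

\begin{enumerate}[(F1)]
\item With non-negative costs, single-source shortest paths can be computed in $O(n)$ time~\cite{hkrs97}. With arbitrary costs and no negative cycle, $O(n\log^2 n/\log\log n)$ time suffices~\cite{mw10}.
\item Let a flow $x$ be given with a certificate. Let $\delta$ be a demand vector met by some flow, and put $h=\sum_v\max\{0,\delta(v)-\operatorname{in}_x(v)\}$. Then a minimum-cost flow meeting $\delta$, with a certificate, can be found in $O((h+1)n)$ time. This is the successive shortest path method~\cite{amo93} combined with (F1).
\item If demands, capacities, and costs are polynomially bounded integers, a minimum-cost flow can be found in $\Ot(n)$ expected time~\cite{dong22}, and deterministically in $n^{1+o(1)}$ time~\cite{brand23}.
\item A maximum flow from a set of sources to a set of sinks can be found in $O(n\log^3 n)$ time~\cite{bkmnw17}.
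\end{enumerate}

We also use that a maximum flow between two nodes of a network of bounded treewidth can be found in linear time~\cite{hknr98}.

\subsection{Orthogonal Representations}

We measure angles in units of $90^\circ$. An \emph{orthogonal representation} consists of a plane embedding, an angle in $\{1,2,3,4\}$ for each corner, and a sequence of bends for each edge, where a bend has angle $1$ on one side and $3$ on the other. Two conditions are required:
\begin{enumerate}[(1)]
\item the angles at each vertex add up to $4$; and
\item the \emph{rotation} of each face, that is, the sum of $2-\alpha$ over the angles $\alpha$ of its corners and bends, is $4$ for an internal face and $-4$ for the outer face.
\end{enumerate}
Every planar orthogonal drawing satisfies these conditions. Conversely, a representation with $b$ bends can be turned into a drawing in $O(n+b)$ time~\cite{t87}.

Fix a combinatorial embedding of a planar $4$-graph $G$. Let $\beta(f)$ be the minimum number of bends of a drawing that respects it and has outer face $f$. It is known that $\beta(f)\in O(n)$~\cite{tt89}.

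Tamassia's network $\mathcal N$ has a node for each vertex and each face of $G$. For every corner of a vertex $v$ in a face $f$ there is an \emph{angle arc} from $v$ to $f$ of cost $0$. For every edge between two distinct faces there are two opposite \emph{bend arcs} of cost $1$ joining these faces. All capacities are infinite. The network is planar: draw each angle arc inside its face and each bend arc across its edge. Put $\delta(v)=\deg(v)-4$ for vertices and $\delta(f)=\deg(f)-4$ for faces. By Euler's formula these numbers add up to $-8$. Let
\[
\delta_f=\delta+8\cdot\one_f ,
\]
where $\one_f$ is the unit vector of the node $f$. A flow meeting $\delta_f$ describes an orthogonal representation with outer face $f$. The angle of a corner is one more than the flow on its angle arc, and each unit on a bend arc is a bend with angle $1$ in the face that it leaves. The minimum cost of such a flow is $\beta(f)$~\cite{t87}.

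\section{Matchings in Plane Bipartite Graphs}\label{se:matchings}

In this section we solve a batch of closely related matching problems. Costs are real numbers, which we only add, subtract, and compare.

\begin{definition}
An \emph{instance of rank $k\geq 1$} consists of the following.
\begin{enumerate}
\item[(I1)] A bipartite graph $H$, with black and white vertices and non-negative edge costs, drawn without crossings in a closed disk. The drawing meets the boundary circle in exactly $k$ points. These are white vertices $s_1,\dots,s_k$, in this order along the circle, called \emph{sources}.
\item[(I2)] A matching $M$ of edges of cost zero that covers exactly the vertices other than the sources.
\item[(I3)] A set of pairwise disjoint simple curves in the interior of the disk, called \emph{probes}. Each probe $Q$ meets the drawing of $H$ in exactly $k$ points, including the endpoints of $Q$. These are white vertices, and they form the set $T(Q)$ of \emph{terminals} of $Q$. For $k=1$, a probe is a single point.
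\end{enumerate}
The \emph{value} of $Q$ is the minimum cost of a perfect matching of $H-T(Q)$, or $\infty$ if there is none.
\end{definition}

The drawing is represented by the cyclic order, at each vertex, of the incident edges, pieces of probes, and arcs of the circle. Our goal is to compute the values of all the probes.

\subsection{Normalizing an Instance}

Direct the edges of $M$ from black to white, and all the other edges from white to black. This rule also applies to the edges created below. We modify $H$ in four steps.

\smallskip\noindent{\bf Step 1: pruning.} Let $U$ be the set of vertices that cannot be reached from a source. The two ends of an edge of $M$ are either both in $U$ or both outside $U$, so $U$ has equally many black and white vertices. All the neighbors of a black vertex of $U$ are in $U$. Hence, every matching that covers the black vertices of $H$ matches $U$ perfectly within itself, and $M$ does so at cost zero. It follows that a probe with a terminal in $U$ has value $\infty$, and that deleting $U$ does not change the other values. We discard those probes and delete $U$. Every black vertex now has degree at least $2$.

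\smallskip\noindent{\bf Step 2: splitting.} While a black vertex $b$ has degree at least $4$, replace it by a path $(b',w,b'')$ with two edges of cost zero, where $w$ is white. Give two consecutive edges of $b$ to $b'$ and the others to $b''$. One of $b',b''$ receives the edge of $M$; match the other one with $w$. In any perfect matching, one of $b',b''$ is matched with $w$ and the other uses a former edge of $b$. Thus the values do not change.

\smallskip\noindent{\bf Step 3: linking.} Let $w_1,\dots,w_k$ be the terminals of a probe $Q$, in their order along $Q$. For $i=1,\dots,k-1$, put a new black vertex $\ell_i$ on $Q$ between $w_i$ and $w_{i+1}$, and turn the two adjacent pieces of $Q$ into edges. Attach to $\ell_i$ a new white vertex of degree $1$ by a short edge, and add that edge to $M$. All the new edges have cost zero. We call $\ell_1,\dots,\ell_{k-1}$ the \emph{links} of $Q$ and denote their set by $L(Q)$.

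Do the same for the arc $Q_0$ of the boundary circle that goes from $s_1$ to $s_k$ through all the sources, drawing the vertices of degree $1$ inside the disk. A link must be matched with its neighbor of degree $1$. Hence the values, still defined by the perfect matchings of $H-T(Q)$, do not change.

\smallskip\noindent{\bf Step 4: reweighting.} Every vertex is still reachable from a source. Compute the distance $d(v)$ of each vertex $v$ from the set of sources, and a shortest path forest $F$ rooted at the sources. Replace the cost $c(e)$ of each edge $e$, with white end $w$ and black end $b$, by $c(e)+d(w)-d(b)$.

\smallskip
A white vertex other than a source has its edge of $M$ as its only incoming edge, so $M\subseteq F$. Therefore each black vertex has exactly two edges in $F$: its \emph{mate edge}, which is in $M$, and its \emph{parent edge}. We call a black vertex of degree $3$ a \emph{fork}, and its third edge its \emph{spare edge}. Every link is a fork. Let $\gamma(b)$ be the new cost of the spare edge of a fork $b$.

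\begin{lemma}\label{le:normal}
After Steps 1--4 the following hold.
\begin{enumerate}[(a)]
\item The edges of $F$ have cost zero, and $\gamma(b)\geq 0$ for every fork $b$.
\item The forest $F$ and the spare edges of the links in $L(Q_0)$ form a spanning tree of $H$.
\item Step 4 decreases the value of each probe $Q$ by $\sum_{w\in T(Q)}d(w)$.
\item If $k=1$, then the new value of every probe is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The two ends of an edge of $M$ have equal distances, so this edge keeps cost zero. Every other edge is directed from white to black. Its new cost is non-negative by the triangle inequality, and zero if it is a parent edge. This proves (a).

The forest $F$ has $k$ trees, one for each source. The parent edge and the spare edge of the $i$-th link of $Q_0$ end at $s_i$ and $s_{i+1}$, in some order. So this spare edge joins the trees of $s_i$ and $s_{i+1}$, which proves (b).

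The sources have distance zero and $M$ pairs the other vertices, so the sum of $d$ over the white vertices equals its sum over the black vertices. A perfect matching of $H-T(Q)$ covers every vertex except the terminals. Its cost therefore changes by $-\sum_{w\in T(Q)}d(w)$, which proves (c).

For (d), take the symmetric difference of $M$ and the path of $F$ from the source to the terminal.
\end{proof}

\subsection{Lowering the Rank}

Assume that $k\geq 2$ and that Steps 1--4 have been applied. By Lemma~\ref{le:normal}(b), the plane graph $H$ is connected. Its bounded faces lie in the interior of the disk. We define a new plane bipartite graph $H'$ as follows.

\begin{itemize}
\item The white vertices of $H'$ are the forks of $H$, at their current positions.
\item The black vertices of $H'$ are the bounded faces of $H$, each drawn as a point inside the face.
\item Each corner of a fork $b$ in a bounded face $f$ gives an edge $bf$, drawn inside $f$ through that corner. The edge is \emph{heavy}, with cost $\gamma(b)$, if the corner lies between the mate edge and the parent edge of $b$. Otherwise the edge is \emph{light}, with cost zero.
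\end{itemize}

The sources of $H'$ are the vertices of $L(Q_0)$. Each probe $Q$ is shortened to its portion $Q'$ between its first and last links.

\begin{lemma}\label{le:instance}
The light edges of $H'$ form a forest. Moreover, a matching $M'$ can be found in linear time so that $H'$, $M'$, and the curves $Q'$ form an instance of rank $k-1$ with $T(Q')=L(Q)$.
\end{lemma}

\begin{proof}
The drawings of $H$ and $H'$ meet exactly at the forks. Each curve $Q'$ is contained in the drawing of $H$, and the forks on it are the $k-1$ links of $Q$. Further, $H'$ meets the boundary circle exactly at $L(Q_0)$. This gives (I1) and (I3).

The edges outside the spanning tree of Lemma~\ref{le:normal}(b) are the spare edges of the forks not in $L(Q_0)$. Their duals therefore form a spanning tree $T^*$ of the dual graph of $H$. Root $T^*$ at the unbounded face. For a bounded face $f$, let $b$ be the fork whose spare edge is dual to the edge of $T^*$ from $f$ to its parent. One of the two corners of $b$ next to its spare edge lies in $f$ and gives a light edge $bf$; put this edge into $M'$. This matches the bounded faces bijectively with the forks not in $L(Q_0)$, as (I2) requires.

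Finally, a cycle of light edges passes through each of its forks by the two corners next to the spare edge. For a fork in $L(Q_0)$, one of these corners lies in the unbounded face, so the cycle avoids $L(Q_0)$. The duals of the spare edges of its forks would then form a cycle in $T^*$, which is impossible.
\end{proof}

To compare the two instances we use a variant of Edmonds' determinant criterion~\cite{e67}. It is needed only in the analysis.

\begin{lemma}\label{le:det}
Let $X$ be a bipartite graph with equally many black and white vertices, and let $Y$ be a forest in $X$. Give each edge a weight that is a multivariate polynomial over $\mathbb Q$. Assume that the weights of the edges in $Y$ have non-zero constant terms, and that the weights of the other edges are, up to sign, pairwise distinct variables. Let $A$ be the matrix whose entry $(b,w)$ is the total weight of the edges between the black vertex $b$ and the white vertex $w$. Then $X$ has a perfect matching if and only if $\det A\neq 0$.
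\end{lemma}

\begin{proof}
The determinant is a signed sum, over the perfect matchings of $X$, of the products of their edge weights. So it vanishes if there is no perfect matching. Otherwise, let $h$ be the least number of edges outside $Y$ in a perfect matching. Only the matchings that attain $h$ contribute to the homogeneous part of $\det A$ of degree $h$. Each of them contributes a non-zero multiple of the product of the variables on its edges outside $Y$. Two perfect matchings with the same edges outside $Y$ differ by cycles in $Y$, and hence are equal. Thus the contributed monomials are distinct and cannot cancel.
\end{proof}

The next lemma is the heart of the paper. We associate a linear system with each of $H$ and $H'$, so that the solutions of the second are the discrete derivatives of the solutions of the first. Taking derivatives forgets the constant solutions, which accounts for the drop in rank.

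\begin{lemma}\label{le:main}
For every probe $Q$, the value of $Q$ in $H$ equals the value of $Q'$ in $H'$.
\end{lemma}

\begin{proof}
For a set $J$ of forks, let $H_J$ be $H$ without the spare edges of the forks outside $J$. Let $H'_J$ be $H'$ without the heavy edges of the forks outside $J$. We prove the following statement for every $J$:
\begin{equation}\label{eq:equiv}
H_J-T(Q)\text{ has a perfect matching}\iff H'_J-L(Q)\text{ has a perfect matching.}
\end{equation}
This implies the lemma. Indeed, by Lemma~\ref{le:normal}(a), the value of $Q$ is the minimum of $\sum_{b\in J}\gamma(b)$ over the sets $J$ that satisfy the left side. Likewise, the value of $Q'$ is the minimum of the same sum over the sets $J$ that satisfy the right side.

Fix $J$. Let $t_b$ be a variable for each $b\in J$, and put $t_b=0$ for the other forks. Let $K$ be the field of rational functions over $\mathbb Q$ in these variables.

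\smallskip\noindent\emph{The first system.} For a black vertex $b$ of $H$, let $m(b)$ and $p(b)$ be the white ends of its mate edge and its parent edge. For a fork, let $r(b)$ be the white end of its spare edge. Take an unknown $y(w)\in K$ for each white vertex of $H$, and an equation for each black vertex:
\begin{equation}\label{eq:A}
y(m(b))=\begin{cases}(1-t_b)\,y(p(b))+t_b\,y(r(b))&\text{if $b$ is a fork,}\\ y(p(b))&\text{otherwise.}\end{cases}
\end{equation}
The coefficients attached to the edges of $F$ have non-zero constant terms. The coefficient attached to the spare edge of $b$ is $t_b$, which is zero for $b\notin J$. Apply Lemma~\ref{le:det} to $H_J-T(Q)$, with $Y=F-T(Q)$. We obtain that $H_J-T(Q)$ has no perfect matching if and only if \eqref{eq:A} has a non-zero solution that vanishes on $T(Q)$.

\smallskip\noindent\emph{The second system.} For an edge $e$ of $H$ at a fork $b$, let $\lambda(e)$ be $0$, $t_b$, or $1$ according to whether $e$ is the parent, mate, or spare edge of $b$. Take an unknown $z(b)\in K$ for each fork, and an equation for each bounded face $f$ of $H$:
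\begin{equation}\label{eq:B}
\sum_{(e,b,e')}\bigl(\lambda(e')-\lambda(e)\bigr)\,z(b)=0 .
\end{equation}
The sum is over the corners of forks in $f$, where the boundary walk of $f$ enters $b$ by $e$ and leaves it by $e'$. The coefficient of a heavy edge of $H'$ is $\pm t_b$, and that of a light edge is $\pm1$ or $\pm(1-t_b)$. By Lemmata~\ref{le:instance} and~\ref{le:det}, the graph $H'_J-L(Q)$ has no perfect matching if and only if \eqref{eq:B} has a non-zero solution that vanishes on $L(Q)$.

\smallskip\noindent\emph{The correspondence.} For a function $y$ on all the vertices of $H$ and a function $z$ on the forks, consider the condition that every edge $e$, with black end $b$ and white end $w$, satisfies
\begin{equation}\label{eq:C}
y(w)-y(b)=\begin{cases}\lambda(e)\,z(b)&\text{if $b$ is a fork,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For parent edges this says that $y(b)=y(p(b))$. Given that, for spare edges it says that
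\begin{equation}\label{eq:D}
z(b)=y(r(b))-y(p(b)).
\end{equation}
Given both, for mate edges it is exactly \eqref{eq:A}. Hence the solutions of \eqref{eq:A} are in bijection with the pairs $(y,z)$ that satisfy \eqref{eq:C}.

Now fix $z$ and regard \eqref{eq:C} as prescribing the difference of $y$ along every edge. The sum of these differences along the boundary walk of a bounded face is the left side of \eqref{eq:B}. The graph $H$ is connected, and the boundaries of its bounded faces generate its cycle space. So a function $y$ satisfying \eqref{eq:C} exists if and only if $z$ solves \eqref{eq:B}, and it is then unique up to an additive constant.

The parent edge and the spare edge of the link $\ell_i$ of $Q$ end at the terminals $w_i$ and $w_{i+1}$, in some order. By \eqref{eq:D},
\[
z(\ell_i)=\pm\bigl(y(w_{i+1})-y(w_i)\bigr)\qquad\text{for } i=1,\dots,k-1 .
\]
Suppose that $y$ is a non-zero solution of \eqref{eq:A} that vanishes on $T(Q)$. The associated $z$ solves \eqref{eq:B} and vanishes on $L(Q)$. It is non-zero, because $y$ is not constant. Conversely, let $z$ be a non-zero solution of \eqref{eq:B} that vanishes on $L(Q)$, and choose the associated $y$ with $y(w_1)=0$. Its restriction to the white vertices solves \eqref{eq:A}, vanishes on $T(Q)$, and is non-zero by \eqref{eq:D}. This proves \eqref{eq:equiv}.
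\end{proof}

\subsection{The Algorithm}

It remains to iterate the construction and to bound the sizes of the graphs that it produces.

\begin{theorem}\label{th:probes}
Consider an instance of rank $k$ with $q\geq1$ probes, whose graph has $N$ vertices and edges in total. The values of all the probes can be computed in $O(kN+k^3q)$ time.
\end{theorem}

\begin{proof}
Keep a counter for each probe, initially zero. In each round, apply Steps 1--4, report $\infty$ for the discarded probes, and add $\sum_{w\in T(Q)}d(w)$ to the counter of every remaining probe $Q$. If the rank is $1$, report the counters. Otherwise continue with the instance of Lemma~\ref{le:instance}. The output is correct by Lemmata~\ref{le:normal} and~\ref{le:main}.

A round takes time linear in the size of its instance. In particular, for Step 4 we join a new vertex outside the disk to the sources by arcs of cost zero, and use (F1).

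To bound the sizes, recall that the \emph{cycle rank} of a graph is its number of edges, minus its number of vertices, plus its number of components. It does not increase when passing to a subgraph. Consider a round of rank $j\geq 2$ in which the normalized graph $H$ has $\tau$ forks. By Lemma~\ref{le:normal}(b), $H$ has cycle rank $\tau-j+1$, which is also its number of bounded faces. So $H'$ has size $O(\tau)$.

Add to $H'$ a vertex for the unbounded face of $H$, with an edge for each corner of a fork in that face. The result is connected, because it contains a subdivision of $T^*$ and every fork has an edge. It has $2\tau-j+2$ vertices and $3\tau$ edges. Hence $H'$ has cycle rank at most $\tau+j-1$. In the next round, Steps 1 and 2 do not increase the cycle rank, and each of the at most $(q+1)(j-2)$ links increases it by at most one. The number $\tau'$ of forks in that round thus satisfies
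\[
\tau'\leq(\tau+j-1)+(q+1)(j-2)+(j-2)\leq\tau+(q+3)k .
\]
The first round has $O(N)$ forks, since the $(q+1)k$ sources and terminals are distinct vertices. Therefore each of the $k$ instances has size $O(N+k^2q)$.
\end{proof}

In each round the largest cost grows by at most a factor linear in the size of the graph. So if $k$ is constant and the initial costs are polynomially bounded integers, all the numbers have $O(\log N)$ bits.

\subsubsection*{Comparison with~\cite{a23,psw21}.} The passage from $H$ to $H'$ is a relative of Temperley's bijection~\cite{kpw00}. As an operation on graphs, it is essentially the T-duality of plabic graphs studied by Parisi et al.~\cite{psw21}. Linear systems like \eqref{eq:A} are the vector-relation configurations of~\cite{agpr19}, and Affolter~\cite{a23} lowers their dimension by taking hyperplane sections. We borrow this structure. Our contribution is to show that, after reweighting by shortest paths, it preserves minimum costs for all the probes at once, with no reducedness or genericity assumption, and that it can be iterated with only additive growth.

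\section{Flows to All Sinks}\label{se:flows}

We now reduce flows to the problem of the previous section.

\begin{theorem}\label{th:flow}
Consider a connected planar network with non-negative costs and positive capacities $u(a)$, a node $s$, and an integer $k\geq1$. Put $m=\sum_a\min\{u(a),k\}$. In $O(k^2m)$ time one can compute, for every node $t\neq s$, the minimum cost of a flow of value $k$ from $s$ to $t$, or report that there is none. For a network with $O(n)$ arcs this is $O(k^3n)$ time, and $O(k^2n)$ time if all the capacities are $1$.
\end{theorem}

\begin{proof}
Since costs are non-negative, some optimal flow is a sum of $k$ simple paths. We may therefore delete the loops and replace each arc $a$ by $\min\{u(a),k\}$ parallel arcs of capacity $1$. If $s$ has fewer than $k$ outgoing arcs, no flow exists. Call a node $t\neq s$ a \emph{target} if it has at least $k$ incoming arcs. Only targets can receive $k$ units, and their number is $q\leq m/k$; assume $q\geq 1$. Draw the network on the sphere. All the arcs created below have cost $0$ and capacity $1$.

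\smallskip\noindent\emph{Leaves.} In one corner of $s$, attach $k$ short arcs coming from new nodes $s_1,\dots,s_k$. In one corner of each target $t$, attach $k$ short arcs going to new nodes $t_1,\dots,t_k$. A \emph{$t$-flow} is a flow in which each $s_i$ supplies one unit, each $t_i$ absorbs one unit, and all the other nodes are balanced. We need the minimum cost of a $t$-flow for each target $t$.

\smallskip\noindent\emph{Rings.} Replace each original node by $k$ small concentric circles, directed clockwise. Let each incident arc continue radially as a \emph{spoke} that crosses the circles and ends on the innermost one. The spoke is directed inwards for an incoming arc and outwards for an outgoing arc. Put a node wherever a spoke meets a circle.

Contracting these gadgets maps a $t$-flow to a $t$-flow of the same cost. Conversely, write an optimal $t$-flow as $k$ arc-disjoint simple paths. At each node of the $i$-th path, follow its incoming spoke to the $i$-th circle, then this circle to its outgoing spoke, and then that spoke. The paths remain arc-disjoint. So the minimum costs are unchanged.

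\smallskip\noindent\emph{Squares.} Every node now has degree at most $4$. A node of degree $4$ is a crossing, so its arcs are $e_1,e_2,e_3,e_4$ in cyclic order, with $e_1,e_2$ incoming and $e_3,e_4$ outgoing. Replace it by nodes $x_1,\dots,x_4$, where $x_i$ receives $e_i$, and by the arcs $x_1x_2$, $x_2x_3$, $x_3x_4$, and $x_1x_4$. One unit can pass from either entry to either exit, and two units can pass along $x_1x_4$ and $x_2x_3$. Again the minimum costs are unchanged. The resulting plane network has size $O(km)$ and maximum degree $3$, so at most one unit passes through each node.

\smallskip\noindent\emph{Matchings.} For each node $x$ create a white vertex $x^+$. Unless $x$ is one of $s_1,\dots,s_k$, also create a black vertex $x^-$ and an edge $x^-x^+$ of cost zero; these edges form $M$. Each arc $xy$ becomes an edge $x^+y^-$ of the same cost. The incoming arcs of a node of degree at most $3$ are consecutive, so the resulting graph $H$ inherits a planar drawing.

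A perfect matching of $H-\{t_1^+,\dots,t_k^+\}$ selects the arc leaving each $s_i$ and the arc entering each $t_i$. At every other node $x$, it either uses $x^-x^+$ and selects no arc, or selects one incoming and one outgoing arc. These matchings thus correspond to the $t$-flows, with the same costs.

The vertices $t_1^+,\dots,t_k^+$ are consecutive leaves in one corner of $t$. A short curve through them is a probe, and the probes of different targets are disjoint. Similarly, there is a closed curve through $s_1^+,\dots,s_k^+$ that otherwise avoids $H$ and the probes, and that bounds a small empty region. The complement of this region is our disk. We have obtained an instance of rank $k$ with $N\in O(km)$. By Theorem~\ref{th:probes}, it is solved in $O(k^2m+k^3q)=O(k^2m)$ time.
\end{proof}

\section{Fixed Combinatorial Embedding}\label{se:rotation}

Throughout this section, $G$ is an $n$-vertex planar $4$-graph with a prescribed combinatorial embedding. It may have cut-vertices.

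\subsection{Minimizing the Number of Bends}

\begin{theorem}\label{th:allfaces}
Suppose that we are given a face $f_0$, a flow $x$ in $\mathcal N$ meeting $\delta_{f_0}$, and a certificate $\pi$ for $x$. Then the numbers $\beta(f)$, for all the faces $f$, can be computed in total $O(n)$ time. For any chosen face $f$, a drawing with outer face $f$ and $\beta(f)$ bends can be constructed in $O(n)$ time.
\end{theorem}

\begin{proof}
The cost of $x$ is $\beta(f_0)$. For $f\neq f_0$ we have $\delta_f-\delta_{f_0}=8\cdot\one_f-8\cdot\one_{f_0}$. Hence the flows meeting $\delta_f$ are those obtained by adding to $x$ a flow of value $8$ from $f_0$ to $f$ in the residual network. Passing to reduced costs adds $8(\pi(f_0)-\pi(f))$ to the cost of every such residual flow. If $\kappa(f)$ is their minimum reduced cost, then
\[
\beta(f)=\beta(f_0)+\kappa(f)+8\bigl(\pi(f)-\pi(f_0)\bigr).
\]
The residual network is planar, has $O(n)$ arcs, and has non-negative reduced costs. Theorem~\ref{th:flow} with $k=8$ gives all the numbers $\kappa(f)$ in $O(n)$ time.

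For a chosen face $f$, apply (F2) with $h\leq8$ to obtain an optimal flow meeting $\delta_f$. The corresponding representation has $O(n)$ bends, so it can be drawn in $O(n)$ time.
\end{proof}

\begin{theorem}\label{th:rotation}
The numbers $\beta(f)$ for all the faces $f$, and a drawing of $G$ with the fewest bends among those that respect the combinatorial embedding, can be computed in $\Ot(n)$ expected time, or deterministically in $n^{1+o(1)}$ time.
\end{theorem}

\begin{proof}
Pick any face $f_0$ and compute a minimum-cost flow $x$ meeting $\delta_{f_0}$ by (F3). For this computation, the infinite capacities can be replaced by the total supply, which is in $O(n)$. The residual network of $x$ in $\mathcal N$ has no negative cycle, and its costs lie in $\{-1,0,1\}$. Make it strongly connected by adding, for each angle arc, a reverse arc whose cost exceeds the number of nodes. This preserves planarity and creates no negative cycle. The distances from $f_0$, computed by (F1), are a certificate for $x$. Now apply Theorem~\ref{th:allfaces} and choose a face that minimizes $\beta$.
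\end{proof}

\subsection{Drawings with Few Bends}

If few bends are allowed, a maximum flow can replace the initial minimum-cost flow. The case $b=0$ of the next theorem is rectilinear planarity testing.

\begin{theorem}\label{th:few}
Given an integer $b\geq0$, all the faces $f$ with $\beta(f)\leq b$ can be found deterministically in $O(n\log^3n+bn)$ time. If $G$ has bounded treewidth, in particular if it is outerplanar or series-parallel, $O((b+1)n)$ time suffices. If such a face exists, a bend-minimum drawing is constructed within the same bounds.
\end{theorem}

\begin{proof}
Put $\delta^+(g)=\max\{0,\delta(g)\}$ for each face $g$. Compute a flow $x$ of maximum value $|x|$ that uses only angle arcs, in which each vertex $v$ sends at most $4-\deg(v)$ units and each face $g$ receives at most $\delta^+(g)$ units. Let $D=\sum_g\delta^+(g)-|x|$.

We claim that $\beta(f)\geq D$ for every face $f$. Decompose an optimal flow meeting $\delta_f$ into unit paths from nodes of negative demand to nodes of positive demand. At least $\delta^+(g)$ paths end at each face $g$; keep exactly that many. At most $\beta(f)$ of the kept paths contain a bend arc. The others are single angle arcs, and they form a flow that obeys the bounds imposed on $x$. Hence $|x|\geq\sum_g\delta^+(g)-\beta(f)$, as claimed.

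If $D>b$, no face qualifies. Otherwise pick any face $f_0$. Since $x$ uses only arcs of cost zero, $\pi=0$ is a certificate for it in $\mathcal N$. With respect to $\delta_{f_0}$, the quantity $h$ of (F2) is at most $D+8\leq b+8$. So (F2) gives an optimal flow meeting $\delta_{f_0}$, with a certificate, in $O((b+1)n)$ time. We then apply Theorem~\ref{th:allfaces}.

It remains to compute $x$. The bounds can be imposed by attaching a source of degree $1$ to each vertex and a sink of degree $1$ to each face, so (F4) gives $O(n\log^3n)$ time.

Suppose instead that $G$ has a tree decomposition of constant width. Add to every bag the faces incident to its vertices, which multiplies its size by at most $5$. The boundary of a face is connected, so the bags containing that face form a subtree. We thus get a tree decomposition of the graph of the angle arcs. Adding one common source and one common sink increases the width by at most $2$. Hence $x$ can be found in $O(n)$ time~\cite{hknr98}.
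\end{proof}

\section{Variable Embedding}\label{se:variable}

\subsection{Triconnected Graphs}

A subdivision of a triconnected planar graph has a unique combinatorial embedding, up to reflection~\cite{w32}. Reflecting a drawing does not change its number of bends. Theorem~\ref{th:rotation} therefore yields the following.

\begin{theorem}\label{th:tric}
Let $G$ be an $n$-vertex planar $4$-graph that is triconnected or is a subdivision of a triconnected graph. A planar orthogonal drawing of $G$ with the fewest bends over all plane embeddings can be constructed in $\Ot(n)$ expected time, or deterministically in $n^{1+o(1)}$ time.
\end{theorem}

\subsection{Graphs with Cut-Vertices}

Now let $G$ be a planar $4$-graph whose non-trivial blocks are pairwise vertex-disjoint. This is automatic if these blocks are triconnected, because a shared vertex would have degree at least $6$. Such a graph may have exponentially many combinatorial embeddings.

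Deleting the bridges of $G$ leaves components that we call \emph{parts}. Each part is a non-trivial block or a single vertex, and the bridges join the parts into a tree. For distinct parts $B$ and $R$, let $v(B,R)$ be the end in $B$ of the bridge that leads towards $R$.

For a non-trivial block $B$, let $\beta(B)$ be the minimum number of bends of a drawing of $B$. If a bridge ends at a vertex $v$ of $B$, let $\beta(B,v)$ be the minimum over the drawings of $B$ in which $v$ has an angle of at least $2$ in the outer face. For a part with a single vertex, both numbers are zero.

\begin{lemma}\label{le:blocks}
The minimum number of bends of a planar orthogonal drawing of $G$ is
\[
\min_R\Bigl(\beta(R)+\sum_{B\neq R}\beta\bigl(B,v(B,R)\bigr)\Bigr),
\]
where $R$ and $B$ range over the parts. Given representations of the parts that attain the terms of this sum, a representation of $G$ that attains the sum can be constructed in $O(n)$ time.
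\end{lemma}

\begin{proof}
Consider a drawing of $G$. If $G$ is a tree, the lower bound is trivial. Otherwise let $R$ be a non-trivial block that contains a leftmost point of the union of the non-trivial blocks. Then $R$ lies in the outer face of every other non-trivial block $B$. So does a path from $v(B,R)$ to $R$, except for its first vertex. The first edge of this path splits an outer angle of $B$ at $v(B,R)$, and this angle is therefore at least $2$. This proves the lower bound.

For the upper bound, start from $R$ and add bridges and parts in order of increasing distance from $R$ in the tree. This is a special case of the join of representations in~\cite{f22}, and we verify it directly. When a bridge is added at a vertex $u$, the current degree of $u$ is at most $3$. If $u$ is isolated, the result is a single straight edge. Otherwise $u$ has an angle of at least $2$, which we split by the bridge. The split adds $2$ to the rotation of the face and the new leaf adds $-2$, so the rotation is unchanged.

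When a non-trivial block $B$ is added, the vertex $v=v(B,R)$ is a leaf of the current graph, lying in some face $f$. Insert $B$ into $f$ so that the bridge splits the outer angle $\alpha\geq2$ of $B$ at $v$ into positive angles $\alpha_1$ and $\alpha_2$. The face $f$ loses the corner of the leaf. It gains the outer boundary of $B$ without the corner at $v$, and the two new corners. Its rotation changes by
\[
2+\bigl(-4-(2-\alpha)\bigr)+(2-\alpha_1)+(2-\alpha_2)=0 .
\]
So conditions (1) and (2) are preserved throughout, and no bridge is bent. Each insertion changes the representation at only a constant number of vertices.
\end{proof}

We arrive at our most general result for the variable embedding setting.

\begin{theorem}\label{th:blocks}
Let $G$ be an $n$-vertex planar $4$-graph whose non-trivial blocks are triconnected. A planar orthogonal drawing of $G$ with the fewest bends over all plane embeddings can be constructed in $\Ot(n)$ expected time, or deterministically in $n^{1+o(1)}$ time. The same holds if the non-trivial blocks are pairwise vertex-disjoint and each is a cycle or a subdivision of a triconnected graph.
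\end{theorem}

\begin{proof}
Each non-trivial block $B$ has a unique combinatorial embedding up to reflection. In the network of $B$, compute an optimal flow $x$ for some outer face $f_0$ and a certificate $\pi$, as in Theorem~\ref{th:rotation}. Over all the blocks, this takes the stated time. We show that everything else takes $O(n)$ time.

Theorem~\ref{th:allfaces} gives $\beta(B)$. Next, consider a vertex $v$ of $B$ at which a bridge ends, and a corner of $v$ in a face $f$ of $B$. Requiring that $f$ be the outer face and that this corner have angle at least $2$ means that the flow meets $\delta_f$ and sends at least one unit on the angle arc from $v$ to $f$. Removing that unit, which costs nothing, turns these flows into exactly the flows meeting $\delta+\one_v+7\cdot\one_f$.

For every such corner, add to the residual network of $x$ a node $t$, an arc from $v$ to $t$ of capacity $1$, and an arc from $f$ to $t$ of capacity $7$. Draw them alongside the angle arc, so that the network stays planar. Give cost zero to the new arcs and use reduced costs on the others. A flow of value $8$ from $f_0$ to $t$ saturates both new arcs. If $\kappa(t)$ is its minimum cost, then the optimum for this corner is
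\[
\beta(f_0)+\kappa(t)+\pi(v)+7\pi(f)-8\pi(f_0).
\]
One application of Theorem~\ref{th:flow} gives these numbers for all the corners, in time linear in the size of $B$. The least of them at $v$ is $\beta(B,v)$.

Let $S(R)=\sum_{B\neq R}\beta(B,v(B,R))$. Compute $S$ directly for one part. If a bridge $uv$ joins the parts $R$ and $R'$, with $u$ in $R$, then
\[
S(R')=S(R)+\beta(R,u)-\beta(R',v).
\]
So one traversal of the tree of parts finds a part $R$ that minimizes $\beta(R)+S(R)$. This fixes an outer face for each non-trivial block, and a corner for each of them other than $R$. For each block, (F2) with $h\leq8$ produces the corresponding optimal representation in linear time. We combine these representations by Lemma~\ref{le:blocks} and draw the result in $O(n)$ time.
\end{proof}

\section{Conclusions}\label{se:conclusions}

We have shown that, once Tamassia's flow problem is solved for one outer face, the optimum for all the others follows in linear time. This gives near-linear bend minimization for all planar $4$-graphs with a prescribed combinatorial embedding, and for triconnected graphs with a variable embedding.

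Two questions remain. First, can these bounds be made linear? The only superlinear step is the computation of one optimal flow with a certificate. A linear-time algorithm for that step would make Theorems~\ref{th:rotation}, \ref{th:tric}, and~\ref{th:blocks} linear as well.

Second, which separation pairs can be handled in near-linear time? Not all of them can, unless P${}={}$NP~\cite{gt01}. Our method chooses outer faces and arranges blocks, but it does not choose the flips inside a block. In particular, it does not answer the question from~\cite{f22} of whether series-parallel graphs with a variable embedding can be tested for rectilinear drawings in linear time.

\end{document}
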